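\documentclass[10pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}

\title{The gravitational spin Hall effect\\ and the helicity of gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

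\begin{document}
\maketitle

\begin{abstract}
We prove that high-frequency light on any globally hyperbolic spacetime, and high-frequency linearized gravitational waves on any globally hyperbolic Einstein spacetime, propagate according to the gravitational spin Hall equations. The result is an Egorov theorem: the Wigner function of each helicity component of the field strength is transported by the spin Hall flow, with an error quadratic in the wavelength $h$. It holds for arbitrary wave profiles and through caustics. As a consequence, the energy centroids of Gaussian packets of opposite helicity separate as predicted, twice as much for gravitational waves as for light. We also determine how well gravitational waves keep their helicity. Helicity reversal first occurs at order $h^3$, and its amplitude is the integral along the ray of a second derivative of the Weyl tensor. We evaluate this integral in closed form for all scattering rays of the Kerr metric.
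\end{abstract}

\paragraph*{Keywords:} Spin Hall effect, Egorov theorem, Weyl quantization, linearized gravity, helicity.
\paragraph*{MSC 2020:} Primary: 58J47; Secondary: 81Q20, 83C35, 83C50.

\section{Introduction}

In geometric optics, light and gravitational waves travel along null geodesics, and their polarization has no influence on the motion. At first order in the wavelength, waves of opposite helicity are expected to drift apart. This is the \emph{gravitational spin Hall effect}. In the form given by Harte and Oancea \cite{HO}, the corrected rays obey
\begin{equation}\label{eq:SH}
\dot x^\mu=p^\mu+\frac{h}{p\cdot t}\,S^{\mu\nu}p^\alpha\nabla_\alpha t_\nu,\qquad
\frac{Dp_\mu}{d\lambda}=-\frac h2R_{\mu\nu\alpha\beta}\,p^\nu S^{\alpha\beta},\qquad
S^{\mu\nu}=\frac{s}{p\cdot t}\,\varepsilon^{\mu\nu\alpha\beta}p_\alpha t_\beta .
\end{equation}
Here $h$ is proportional to the wavelength, $p$ is null, and the unit timelike field $t$ describes the observers who locate the wave. The helicity $s$ is $\pm1$ for light and $\pm2$ for gravitational waves.

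The effect was studied in static or weak fields in \cite{GBM,Ya}. Covariant ray equations were obtained from WKB expansions for light \cite{OJ,Fr} and for gravitational waves \cite{AJOR}. They now underlie predictions for lensing \cite{OSZ} and black hole shadows \cite{Oa}. In a parallel development, chiral kinetic theory arrives at related transport equations by formal expansions of Wigner functions \cite{LGMH,MYY,IMY}. The recent treatment of gravitons in \cite{IMY} assumes a parallel frame vector and omits the Riemann tensor. None of these derivations comes with an error estimate, and WKB expansions stop at caustics. Moreover, a wave packet has a phase space variance of order at least $h$, so diffraction moves its centroid by as much as the effect under study.

Rigorous results are known in other settings. Stiepan and Teufel \cite{ST} proved an Egorov theorem with first-order corrections for isolated eigenvalues of matrix-valued Hamiltonians, and De Nittis and Lein \cite{DL} derived corrected ray optics in photonic crystals. The closest result is due to Collingbourne, Oancea and Sbierski \cite{COS}. They proved the spin Hall effect, together with quadrupole corrections, for Gaussian beams in a time-independent isotropic medium in Minkowski space. For curved spacetimes, Andersson, Moser, Oancea, Paganini and Schmid \cite{AMOPS} developed a covariant Weyl calculus on vector bundles and proposed using it to derive Egorov-type theorems for energy centroids. Two difficulties stand in the way. The physical polarizations are degenerate with pure gauge modes. In addition, linearized gravity on a general background has neither an exactly gauge-invariant field strength nor a duality symmetry that would protect helicity.

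The aim of this paper is to carry out that proposal. Let $f^s_\tau$ be the Wigner distribution, on a Cauchy surface $\Sigma_\tau$, of the helicity $s$ part of the electromagnetic field or of the linearized Weyl tensor. Let $\Phi^s_\tau$ be the flow of \eqref{eq:SH}. We prove (Theorem \ref{thm:egorov}) that
\[
f^s_\tau(a)=f^s_0(a\circ\Phi^s_\tau)+O(h^2)
\]
for every observable $a$ and every bounded high-frequency solution. No symmetry of the spacetime, gauge condition or ansatz for the wave is assumed. The statement rests on a covariant kinetic equation valid for arbitrary observers (Theorem \ref{thm:kinetic}). For Gaussian packets, it shows that the energy centroid follows \eqref{eq:SH} up to an explicit diffraction term that does not depend on the helicity (Corollary \ref{cor:centroid}).

For gravitational waves, we must first show that the two helicities propagate independently to sufficient accuracy. The answer is better than the Egorov theorem requires (Theorem \ref{thm:helicity}). There is no mixing at orders $h$ and $h^2$, and the amplitude for helicity reversal is
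\begin{equation}\label{eq:flip}
h^3\cA,\qquad \cA=-i\int \bar m^\mu\bar m^\nu\,\ell^\alpha\bar m^\beta\ell^\gamma\bar m^\delta\,\nabla_\mu\nabla_\nu C_{\alpha\beta\gamma\delta}\;d\lambda .
\end{equation}
The integral is taken along the ray, $C$ is the background Weyl tensor, and $(p,\ell,m,\bar m)$ is a parallel null frame. Helicity reversal is known for black holes from separation of variables \cite{Do}, and \eqref{eq:flip} reproduces the high-frequency limit of that result. We are not aware of an earlier formula for general backgrounds.

Several ideas are borrowed. The symbol calculus of Section \ref{sec:helicity} refines Dencker's transport of polarization \cite{De}. Characterizing one helicity by the vanishing of the perturbation of the self-dual connection is familiar from twistor theory on half-flat backgrounds \cite{MS}. The shift of position with the observer, which appears in Section \ref{sec:SH}, is the side jump of \cite{CSS,HO}. Our results concern the linear equations on bounded time intervals, and we do not track how the constants grow with time.

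\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and recalls the calculus. In Section \ref{sec:helicity}, we split waves into helicity components and prove \eqref{eq:flip}. Section \ref{sec:SH} contains the kinetic equation, the Egorov theorem and the motion of centroids. Section \ref{sec:examples} treats static spacetimes and the Kerr metric. The curvature identities needed in Section \ref{sec:helicity} are derived in Appendix \ref{app}.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

This section introduces the null frames, the semiclassical tools and the class of solutions used below.

\subsection{Rays and null frames}

Let $(M,g)$ be a smooth, oriented, four-dimensional globally hyperbolic spacetime of signature $(-,+,+,+)$. We use $[\nabla_\mu,\nabla_\nu]v^\rho=R^\rho{}_{\sigma\mu\nu}v^\sigma$, $\Box=\nabla^\mu\nabla_\mu$, and $\varepsilon_{0123}=1$ in oriented orthonormal frames. Fix a smooth Cauchy temporal function $\tau$ \cite{BS} with level sets $\Sigma_\tau$, and a future-directed unit timelike field $t$. Tensors are complexified, a dot denotes bilinear contraction, and $(v\wedge w)_{\mu\nu}=v_\mu w_\nu-v_\nu w_\mu$. We write $A*B$ for a linear combination of contractions of $A\otimes B$ with constant coefficients. In such expressions, $R$ is the Riemann tensor.

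On $T^*M$, let $D_\mu$ be the horizontal covariant derivative and $\partial^\mu=\partial/\partial p_\mu$ the vertical one. Then $D_\mu p_\nu=0$ and, for scalar $a$,
\begin{equation}\label{eq:DD}
[D_\mu,D_\nu]a=R_{\rho\sigma\mu\nu}\,p^\rho\,\partial^\sigma a .
\end{equation}
Let $\cN\subset T^*M$ be the set of future-directed null covectors and $\cN_\tau$ its part over $\Sigma_\tau$. Restricting covectors identifies $\cN_\tau$ with $T^*\Sigma_\tau\setminus0$. The integral curves of $X=p^\mu D_\mu$ in $\cN$ are called \emph{rays}. Each ray crosses each $\cN_\tau$ exactly once, so $Xe=w$ has a unique smooth solution with given values on $\cN_0$. A tensor $e$ on $\cN$ is \emph{parallel} if $Xe=0$.

Choose a parallel null vector $\ell$ on $\cN$ with $\ell\cdot p=-1$. Let $e_1,e_2$ be a local parallel orthonormal frame of $\{p,\ell\}^\perp$ with $(\ell,e_1,e_2,p)$ positively oriented, and put $m=(e_1+ie_2)/\sqrt2$. We call \emph{self-dual}, and mark by $+$, the eigenspace of the Hodge star that contains $p\wedge m$. It is spanned by $p\wedge m$, $\ell\wedge\bar m$ and one of $p\wedge\ell\pm m\wedge\bar m$. The form $p\wedge\bar m$ is anti-self-dual. For self-dual $Z$, this basis shows that
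\begin{equation}\label{eq:alg}
\begin{gathered}
p\cdot Z\in\operatorname{span}(p,\bar m),\qquad m\cdot Z\in\operatorname{span}(m,\ell),\\
p\cdot Z=0\iff m\cdot Z=0\iff Z\in\operatorname{span}(p\wedge m).
\end{gathered}
\end{equation}

\subsection{Weyl calculus}

We denote by $\Op$ the covariant Weyl quantization of \cite{AMOPS} on tensor bundles, with a properly supported cut-off. We denote by $\Op_\tau$ the corresponding quantization on the Riemannian manifold $\Sigma_\tau$. The pairings $(\cdot,\cdot)$ on $M$ and $(\cdot,\cdot)_{\Sigma_\tau}$ are induced by $g$ and are antilinear in the first argument.

We need the following facts \cite[Props.~3.3, 4.1, 5.1]{AMOPS}. Adjoint symbols give formally adjoint operators. The operator $\hat p_\mu=-ih\nabla_\mu$ has symbol $p_\mu$. For an endomorphism field $V$, the operator $P=-h^2(\Box+V)$ has symbol $p^2+O(h^2)$. Composition corresponds to
\begin{equation}\label{eq:star}
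a\star b=ab+\tfrac{ih}2\big(D_\mu a\,\partial^\mu b-\partial^\mu a\,D_\mu b\big)+O(h^2).
\end{equation}
For scalar symbols acting on a bundle with curvature $F_{\rho\sigma}$, the coefficient of $h^2$ is $-\frac12F_{\rho\sigma}\partial^\rho a\,\partial^\sigma b$ plus an expression symmetric in $a$ and $b$. On tensor bundles, $F_{\rho\sigma}=\frac i2R_{\rho\sigma\mu\nu}\sS^{\mu\nu}$. The spin matrices $\sS^{\mu\nu}$ act as derivations and are given on vectors by
\begin{equation}\label{eq:spin}
\bar v\cdot\sS^{\mu\nu}v=i\,(v^\mu\bar v^\nu-v^\nu\bar v^\mu).
\end{equation}
Hence, for scalar $a$,
\begin{equation}\label{eq:comm}
\tfrac i{2h}(P\star a-a\star P)=Xa+\tfrac h2R_{\rho\sigma\mu\nu}\,p^\rho\,\sS^{\mu\nu}\,\partial^\sigma a+O(h^2).
\end{equation}

\begin{definition}[Admissible families]
A family $v=(v_h)_{0<h\le h_0}$ of smooth tensor fields is \emph{admissible} if
\begin{itemize}
\item[(i)] for each compact $\Omega\subset M$, the norms $\|v_h\|_{L^2(\Sigma_\tau\cap\Omega)}$ are bounded uniformly in $h$ and $\tau$;
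\item[(ii)] its semiclassical wavefront set, fiber infinity included, lies in the union of the rays through a compact subset of $\cN_0$.
\end{itemize}
We write $v=O(h^k)$ if $h^{-k}v$ is admissible. Families that are $O(h^\infty)$ in $C^\infty_{\rm loc}$ are \emph{negligible}. All equations between families are understood modulo negligible ones.
\end{definition}

Let $b=b_0+hb_1+\dots$ be a formal series of smooth symbols defined near $\cN$. After cutting off and Borel summation, $\Op(b)$ is well defined on admissible families and preserves them. Near $\cN$, the operator $P$ is an elliptic multiple of $-ih\partial_\tau+A(\tau)$, where $A(\tau)$ is a pseudodifferential operator on $\Sigma_\tau$ with real scalar principal symbol. The energy estimate and the ordinary Egorov theorem for such equations (see \cite[Chs.~10, 11]{Zw}) give two standard facts.
\begin{itemize}
\item[(S1)] If $w=O(h)$, then $Pv=w$ has an admissible solution.
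\item[(S2)] The admissible solutions of $P\varphi=0$ are parametrized by $\varphi_0=\varphi|_{\Sigma_0}$, which can be any bounded family with compact wavefront set in $T^*\Sigma_0\setminus0$. On $\Sigma_\tau$, the field $\Op(b)\varphi$ is obtained from $\varphi|_{\Sigma_\tau}$ by a pseudodifferential operator with principal symbol $b_0|_{\cN_\tau}$. For each smooth family $B(\tau)$ of pseudodifferential operators on $\Sigma_\tau$, there is a smooth family $\tilde B(\tau)$ on $\Sigma_0$ with $(\varphi,B(\tau)\varphi)_{\Sigma_\tau}=(\varphi_0,\tilde B(\tau)\varphi_0)_{\Sigma_0}$. All these operators have full symbol expansions in integer powers of $h$.
\end{itemize}

\subsection{Maxwell fields and linearized gravity}

We treat the spins $j=1,2$ together. For $j=1$, let $E=T^*M$ and
\[
P=-h^2(\Box-\mathrm{Ric}),\qquad \sK\xi=\hat p\,\xi,\qquad \sG u=\hat p\cdot u,\qquad P'=-h^2\Box .
\]
For $j=2$, \emph{we always assume $\mathrm{Ric}=\Lambda g$}. We let $E$ be the bundle of symmetric two-tensors and put
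\begin{align*}
(Pu)_{\mu\nu}&=-h^2\big(\Box u_{\mu\nu}+2R_{\mu\alpha\nu\beta}u^{\alpha\beta}\big),&(\sK\xi)_{\mu\nu}&=\hat p_\mu\xi_\nu+\hat p_\nu\xi_\mu,\\
(\sG u)_\nu&=\hat p^\mu u_{\mu\nu}-\tfrac12\hat p_\nu\tr u,&P'&=-h^2(\Box+\Lambda).
\end{align*}
In both cases $P$ is formally self-adjoint, and $\sG\sK=P'$, $P\sK=\sK P'$, $\sG P=P'\sG$. The Maxwell equations for the potential, and the linearized Einstein equations, read
\begin{equation}\label{eq:field}
Pu=\sK\sG u .
\end{equation}

\begin{definition}[Wave]
A \emph{wave} is an admissible solution of \eqref{eq:field}. It is \emph{transverse} if $\hat p\cdot u=0$ and, for $j=2$, also $\tr u=0$.
\end{definition}

For $j=2$, identify the tangent spaces of $g$ and $g+\epsilon u$ by the isometry $(1+\epsilon g^{-1}u)^{-1/2}$. The $\epsilon$-derivatives at $\epsilon=0$ of the Levi-Civita connection and of the Weyl tensor are then
\[
\Gamma_{\mu\alpha\beta}=\nabla_{[\beta}u_{\alpha]\mu}
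\]
and an algebraic Weyl tensor $\dot C$ for $g$. Both are extended complex-linearly in $u$. We write $\Gamma^\pm$ and $\dot C^\pm$ for the self-dual and anti-self-dual parts, taken in $\alpha\beta$ for $\Gamma$. The \emph{field strength} of a wave is
\[
\cF=-ih\,du\quad(j=1),\qquad \cF=2h^2\dot C\quad(j=2).
\]
Up to $O(h^2)$, it is obtained by applying $\hat p\,\wedge$ to each index of $u$. In particular, the polarization $m^{\otimes j}$ has field strength $(p\wedge m)^{\otimes j}$. The observers $t$ measure
\[
(Q_\pm)_\mu=\cF^\pm_{\mu\alpha}t^\alpha\quad(j=1),\qquad (Q_\pm)_{\mu\nu}=\cF^\pm_{\mu\alpha\nu\beta}t^\alpha t^\beta\quad(j=2).
\]
These are the complex combinations of the electric and magnetic parts. For $s=\pm j$ we also write $Q_s=Q_\pm$.

For $j=1$, $\cF$ is gauge invariant. For $j=2$, the pure gauge wave $\sK\xi=\mathcal L_\eta g$, with $\eta=-ih\xi$, has
\begin{equation}\label{eq:gauge}
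\Gamma^\pm=-\tfrac12\nabla(d\eta)^\pm+R*\eta,\qquad \dot C^\pm=\nabla_\eta C^\pm+(d\eta)^\pm*C^\pm .
\end{equation}
Thus $\cF[\sK\xi]=O(h^2)$ for admissible $\xi$.

\begin{remark}
A real solution is obtained as $\operatorname{Re}u$. The conjugate $\bar u$ has its wavefront set in the past cone and does not contribute to the observables below.

Every admissible family of exact solutions is a wave. Conversely, on any compact region a wave is negligibly close to an exact solution. Take a large relatively compact part of $\Sigma_0$, and extend its background data to a closed three-manifold. There the linearized constraint operator is underdetermined elliptic (see \cite{CD} for $j=2$), so it has a continuous right inverse on its range. A negligible change of the Cauchy data therefore removes the constraint violation. Solving the gauge-fixed Cauchy problem then gives a negligible correction of $u$.
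\end{remark}

\section{Helicity decomposition}\label{sec:helicity}

In this section, we split an arbitrary wave into two helicity components and a gauge part, and we compute the leading coupling between the helicities.

\subsection{Construction of solutions}

Let $\varphi$ stand for a general admissible solution of $P\varphi=0$ in $E$. For a tensor bundle $F$, let $\cM^k$ be the space of maps
\[
v\colon\varphi\mapsto h^k\Op(b)\varphi,
\]
where $b$ takes values in $\operatorname{Hom}(E,F)$. Put $\sigma_k(v)=b_0|_\cN$. By (S2), this depends only on $v$. It vanishes exactly when $v\in\cM^{k+1}$, because a symbol vanishing on $\cN$ is a multiple of $p^2$.

We describe symbols by their values. For example, a ``multiple of $m$'' is a symbol with range in the line spanned by $m$. Differential operators act on the maps $v$ by composition. Applying \eqref{eq:star} to $-h^2\Box\Op(b)-\Op(b)P$, we find
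\begin{equation}\label{eq:rules}
\sigma_k(\hat p_\mu v)=p_\mu\sigma_k(v),\qquad \Box v\in\cM^{k-1},\qquad \sigma_{k-1}(\Box v)=2iX\sigma_k(v).
\end{equation}
In particular, \emph{if $v$ and $\Box v$ both lie in $\cM^k$, then $\sigma_k(v)$ is parallel}.

\begin{lemma}\label{lem:modes}
Let $P_F=-h^2(\Box+V)$ act on $F$. Every parallel symbol $e$ equals $\sigma_0(v)$ for some $v\in\cM^0$ with $P_Fv=0$. Suppose that $P_F=P$, that $p\cdot e=0$ and, for $j=2$, that $\tr e=0$. Then $v$ can be chosen with values in the transverse waves.
\end{lemma}

\begin{proof}
Any $v$ with $\sigma_0(v)=e$ has $P_Fv\in\cM^2$. If $P_Fv\in\cM^{k+1}$ with $k\ge1$, solve $2iXe'=\sigma_{k+1}(P_Fv)$ and add to $v$ an element of $\cM^k$ with symbol $e'$. This moves $P_Fv$ into $\cM^{k+2}$. Iterating proves the first claim.

For the second claim with $j=2$, work in the trace-free subbundle, which $P$ preserves. Suppose that $\sG v\in\cM^k$; this holds initially with $k=1$. Since $P'\sG v=0$, the symbol $\sigma_k(\sG v)$ is parallel. Contraction with $p$ is surjective on the bundle in question, so $\sigma_k(\sG v)=p\cdot e'$ for a parallel $e'$. Subtract $h^k$ times a solution with symbol $e'$, and iterate.
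\end{proof}

We call such a map $v$ a \emph{transverse mode}. The next lemma, proved in Appendix \ref{app}, replaces the missing duality symmetry of linearized gravity.

\begin{lemma}\label{lem:identities}
For a transverse wave with $j=2$, regard $\Gamma^+$ as a one-form with values in the self-dual two-forms. Then $g^{\mu\alpha}\Gamma^+_{\mu\alpha\beta}=0$, $\nabla^\mu\Gamma^+_\mu=0$, and
\begin{subequations}
\begin{align}
d^\nabla\Gamma^+&=\dot C^++R*u,\label{eq:I1}\\
\nabla^\alpha\dot C^+_{\alpha\beta\gamma\delta}&=\nabla C*u+C*\Gamma^+,\label{eq:I2}\\
\Box\Gamma^+&=\nabla C*u+R*\Gamma^+,\label{eq:I3}\\
\Box\dot C^+&=u^{\mu\nu}\nabla_\mu\nabla_\nu C^++\nabla C*\Gamma^++R*\dot C^+.\label{eq:I4}
\end{align}
\end{subequations}
\end{lemma}

The essential point is that derivatives of $u$ enter the right-hand sides only through $\Gamma^+$ and $\dot C^+$.

\subsection{Conservation and reversal of helicity}

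Let $\pi_+u=(\bar m^{\otimes j}\cdot u)\,m^{\otimes j}$ and $\pi_-u=(m^{\otimes j}\cdot u)\,\bar m^{\otimes j}$. These parallel projections do not depend on the phase of $m$, so they are defined on all of $\cN$.

\begin{theorem}[Helicity decomposition]\label{thm:helicity}
There are transverse modes $\cU_\pm$ with $\sigma_0(\cU_\pm)=\pi_\pm$ and the following properties.
\begin{itemize}
\item[(i)] Every wave has the form $u=\cU_+\varphi+\cU_-\varphi+\sK\xi$, with $\varphi,\xi$ admissible and $P\varphi=0$.
\item[(ii)] The field strength $\cF^\mp[\cU_\pm\varphi]$ is negligible for $j=1$ and is $O(h^3)$ for $j=2$.
\item[(iii)] For $j=2$, the mode $\cU_-$ has $\Gamma^+\in\cM^1$ and $\cF^+\in\cM^3$. Its two radiative components are related by
\begin{equation}\label{eq:ratio}
\sigma_3(\cF^+)(\ell,\bar m,\ell,\bar m)=\cA\;\sigma_0(\cF^-)(\ell,m,\ell,m),
\end{equation}
where $\cA$ is the integral \eqref{eq:flip} along the ray, starting on $\cN_0$. The same holds for $\cU_+$ after exchanging $+\leftrightarrow-$ and $m\leftrightarrow\bar m$.
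\end{itemize}
\end{theorem}

\begin{proof}
We construct $\cU_-$; reversing the orientation gives $\cU_+$. Start with a transverse mode $v$ with $\sigma_0(v)=\pi_-$.

\emph{Step 1: Maxwell fields.} Since $p\wedge\bar m$ is anti-self-dual, $\cF^+[v]\in\cM^1$. Suppose that $\cF^+\in\cM^k$. Maxwell's equations give $\Box\cF^+=R*\cF^+$ and $\hat p\cdot\cF^+=0$. So $\sigma_k(\cF^+)$ is parallel and, by \eqref{eq:alg}, a multiple of $p\wedge m$. Subtracting $h^k$ times a transverse mode whose symbol is the same multiple of $m$ moves $\cF^+$ into $\cM^{k+1}$. Iterating proves (ii) for $j=1$.

\emph{Step 2: the self-dual connection.} Let $j=2$. A priori $\Gamma^+[v]\in\cM^{-1}$, but its symbol is proportional to $\bar m\otimes(p\wedge\bar m)^+=0$. Hence $\Gamma^+\in\cM^0$, and $G=\sigma_0(\Gamma^+)$ is parallel by \eqref{eq:I3}.

Since $\nabla^\mu\Gamma^+_\mu=0$, we have $p^\mu G_\mu=0$. By \eqref{eq:I1}, $p\wedge G$ is self-dual in its form indices. Therefore
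\[
G=m\otimes Z_1+p\otimes Z_2
\]
with $Z_1,Z_2$ self-dual. The trace condition reads $m\cdot Z_1+p\cdot Z_2=0$. By \eqref{eq:alg}, both terms vanish, and $Z_1,Z_2$ are multiples of $p\wedge m$.

Now $m\otimes(p\wedge m)$ and $p\otimes(p\wedge m)$ are, up to nonzero constants, the symbols $\sigma_{-1}(\Gamma^+)$ of the transverse trace-free polarizations $m\otimes m$ and $p\otimes m+m\otimes p$. Subtracting $h$ times a suitable transverse mode thus achieves $\Gamma^+\in\cM^1$.

\emph{Step 3: the self-dual curvature.} Now \eqref{eq:I1} gives $\dot C^+\in\cM^0$. The symbol $\sigma_0(\dot C^+)$ is parallel by \eqref{eq:I4}, and is annihilated by $p$ by \eqref{eq:I2}. By \eqref{eq:alg} and the pair symmetry of $\dot C^+$, it is a multiple of $(p\wedge m)^{\otimes2}$. We cancel it by subtracting $h^2$ times a transverse mode whose symbol is a multiple of $m\otimes m$. This preserves $\Gamma^+\in\cM^1$ and yields $\dot C^+\in\cM^1$, that is, $\cF^+\in\cM^3$.

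Only the first term on the right of \eqref{eq:I4} now contributes at order zero. Write $\pi_-=\alpha\,\bar m\otimes\bar m$, where $\alpha$ is the functional $u\mapsto(m\otimes m)\cdot u$. Then \eqref{eq:rules} gives
\begin{equation}\label{eq:fliptransport}
X\sigma_3(\cF^+)=-i\,\alpha\;\bar m^\mu\bar m^\nu\nabla_\mu\nabla_\nu C^+ .
\end{equation}
A last subtraction of the same kind, with a factor $h^3$, makes the $(\ell,\bar m,\ell,\bar m)$ component of $\sigma_3(\cF^+)$ vanish on $\cN_0$. This defines $\cU_-$. The form $\ell\wedge\bar m$ is parallel and self-dual, and $\sigma_0(\cF^-)(\ell,m,\ell,m)=\alpha$. Integrating \eqref{eq:fliptransport} therefore gives \eqref{eq:ratio}. This proves (ii) and (iii).

\emph{Step 4: gauge fixing.} Let $u$ be any wave. The operator $\xi\mapsto t\cdot\sK\xi$ has principal symbol $p\cdot t$ for $j=1$ and $p\cdot t+p\otimes t$ for $j=2$. Both are invertible on $\cN$. So there is an admissible $\xi_1$ such that $u_1=u-\sK\xi_1$ satisfies $t\cdot u_1=0$. Contracting \eqref{eq:field} with $t$ gives
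\[
t\cdot\sK\sG u_1=[\,t\cdot{},P\,]\,u_1=O(h),
\]
and hence $\sG u_1=O(h)$. By (S1), there is an admissible $\xi_2$ with $P'\xi_2=\sG u_1$. Replacing $u$ by $u_1-\sK\xi_2$, we may assume that $\sG u=0$ and $Pu=0$.

\emph{Step 5: completeness.} On $\cN$, the symbol of $\sG$ is surjective and that of $\sK$ is injective. Counting dimensions, the kernel of $\sigma(\sG)$ is the direct sum of the ranges of $\pi_+$, $\pi_-$ and $\sigma(\sK)$. Choose a parallel symbol $\kappa$ such that $\pi_++\pi_-+\sigma(\sK)\kappa$ is the identity on this kernel. Lemma \ref{lem:modes} gives $\Xi\in\cM^0$ with $P'\Xi=0$ and $\sigma_0(\Xi)=\kappa$.

Put $\cU=\cU_++\cU_-+\sK\Xi$. Then $P\cU=0$ and $\sG\cU=0$, and $1-\sigma_0(\cU)$ factors through $\sigma(\sG)$. Thus $1-\cU$ maps solutions of $Pu=0$, $\sG u=0$ to solutions of the same system, and it gains a factor of $h$. An asymptotic sum $\varphi\sim\sum_{k\ge0}(1-\cU)^ku$ satisfies $u=\cU\varphi$, which proves (i).
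\end{proof}

Combining (i) and (ii) with \eqref{eq:gauge}, and writing $\cU_s=\cU_\pm$ for $s=\pm j$, we obtain for every wave
\begin{equation}\label{eq:reduce}
Q_s[u]=Q_s[\cU_s\varphi]+O(h^2).
\end{equation}

\begin{remark}[Invariance and sharpness]\label{rem:sharp}
A general gauge transformation changes $\cF^+$ by $O(h^2)$, but the term of order $h^3$ still has an invariant meaning. Given $\ell$, the conditions
\[
u=\Op(\pi_-)u+O(h),\qquad\Gamma^+=O(h)
\]
are local. Suppose that adding $\sK\xi$ preserves both. The first condition forces $\sK\xi=O(h)$, so $\eta=-ih\xi=O(h^2)$. By \eqref{eq:gauge}, the second then forces $(d\eta)^+=O(h^2)$. Hence $\cF^+$ changes only by $O(h^4)$. Where $C$ vanishes identically, $\cF^+$ is exactly gauge invariant.

Equation \eqref{eq:fliptransport} holds for \emph{every} transverse mode with symbol $\pi_-$ and with $\Gamma^+,\dot C^+\in\cM^1$. Another such choice only adds to $\cA$ a constant along each ray. The exponent $3$ therefore cannot be improved where the integrand of \eqref{eq:flip} is nonzero. Example \ref{ex:kerr} shows that this case occurs.
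\end{remark}

\section{The spin Hall effect}\label{sec:SH}

In this section, we derive the kinetic equation in spacetime, restrict it to Cauchy surfaces, and apply it to wave packets. Fix $s=\pm j$. With $S$ as in \eqref{eq:SH}, put
\[
\omega=-p\cdot t,\qquad\zeta=\frac t{p\cdot t},\qquad\varpi=S^{\mu\nu}D_\mu\zeta_\nu .
\]
The function $\varpi$ couples the spin to the vorticity of $t$. It vanishes when $t$ is hypersurface orthogonal. The equations \eqref{eq:SH} describe the integral curves of the vector field
\begin{equation}\label{eq:Y}
\cX_s=X+hY,\qquad Y=S^{\mu\nu}(X\zeta_\nu)D_\mu+\tfrac12R_{\rho\sigma\mu\nu}\,p^\rho S^{\mu\nu}\partial^\sigma ,
\end{equation}
which is tangent to $\cN$.

\subsection{Kinetic equation}

Throughout this subsection, $a$ is a smooth scalar symbol with compact support in $\{\omega>0\}$. For a transverse wave $u$, write $\langle b\rangle=(u,\Op(b)u)$. Since $Pu=0$, we have $\langle P\star b\rangle=\langle b\star P\rangle=O(h^\infty)$. Taking the sum and the difference and using \eqref{eq:star} and \eqref{eq:comm}, we get
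\begin{equation}\label{eq:moyal}
\langle p^2b\rangle=O(h^2),\qquad\big\langle Xa+\tfrac h2R_{\rho\sigma\mu\nu}p^\rho\,\sS^{\mu\nu}\partial^\sigma a\big\rangle=O(h^2),
\end{equation}
where $b$ may be matrix valued. These identities concern the potential, which is gauge dependent. The next lemma relates it to the field strength.

\begin{lemma}\label{lem:belinfante}
For a transverse wave, the electric part $Q=Q_++Q_-$ satisfies
\[
\big(Q,\Op(\omega^{-2j}a)Q\big)=\big\langle a+h\,\sS^{\mu\nu}D_\mu(a\zeta_\nu)\big\rangle+O(h^2).
\]
\end{lemma}

\begin{proof}
Up to $O(h^2)$, $Q$ is obtained in two steps. First apply $u_\mu\mapsto\hat p_\mu u_\alpha-\hat p_\alpha u_\mu$ to each of the $j$ indices of $u$. Then contract the new indices with $T^{\boldsymbol\alpha}=t^{\alpha_1}\cdots t^{\alpha_j}$. We absorb the two factors $T$ into the symbol $c=\omega^{-2j}a$. By \eqref{eq:star}, this gives the test symbol
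\begin{equation}\label{eq:test}
c\,T^{\boldsymbol\beta}T^{\boldsymbol\alpha}+\tfrac{ih}2\,\partial^\rho c\,\big(D_\rho T^{\boldsymbol\beta}\,T^{\boldsymbol\alpha}-T^{\boldsymbol\beta}D_\rho T^{\boldsymbol\alpha}\big)+O(h^2).
\end{equation}

Next, move the derivatives onto the test symbol. By \eqref{eq:star}, a factor $\hat p$ from the right-hand argument becomes $q=p+\frac{ih}2D$. One from the left-hand argument becomes $\bar q=p-\frac{ih}2D$. These operators commute modulo $h^2$. The resulting sesquilinear form is a tensor product over the $j$ indices, and each index contributes the factor
\[
(\bar q^\mu\bar u_\beta-\bar q_\beta\bar u^\mu)(q_\mu u_\alpha-q_\alpha u_\mu)
=\bar q\cdot q\,\bar u_\beta u_\alpha-q_\alpha\bar u_\beta(\bar q\cdot u)-\bar q_\beta(q\cdot\bar u)u_\alpha+\bar q_\beta q_\alpha\,\bar u\cdot u ,
\]
where all derivatives act on the test symbol.

Terms containing $q\cdot u$ or $\bar q\cdot\bar u$ contribute $O(h^2)$, because $u$ is divergence free. So do terms containing $\bar q\cdot q=p^2+O(h^2)$, by \eqref{eq:moyal}. Since $q-\bar q=ihD$, each factor can therefore be replaced by
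\begin{equation}\label{eq:slot}
\bar q_\beta q_\alpha\,\bar u\cdot u+ih\,\big(p_\alpha\bar u_\beta u^\mu-p_\beta\bar u^\mu u_\alpha\big)D_\mu .
\end{equation}
Its leading part is symmetric in $\alpha,\beta$, so the second term of \eqref{eq:test} contributes only $O(h^2)$. The first term of \eqref{eq:test} is totally symmetric, so we may symmetrize \eqref{eq:slot} in $\alpha,\beta$. By \eqref{eq:spin}, the result is the form of the matrix
\[
p_\alpha p_\beta+h\,p_{(\alpha}\sS^\mu{}_{\beta)}D_\mu+O(h^2).
\]
In the product of the $j$ factors, the spin matrices add up to those of $E$. The lemma follows from $Dp=0$, $c\,(p\cdot t)^{2j}=a$ and $c\,(p\cdot t)^{2j-1}t_\nu=a\zeta_\nu$.
\end{proof}

\begin{theorem}[Kinetic equation]\label{thm:kinetic}
Let $u$ be any wave of spin $j$, let $t$ be any field of observers, and let $s=\pm j$. Then the distribution
\[
\nu_s(a)=\big(Q_s,\Op\big((1-h\varpi)\,\omega^{-2j}a\big)Q_s\big)
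\]
satisfies
\[
\nu_s(p^2a)=O(h^2),\qquad\nu_s(\cX_sa)=O(h^2).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:reduce}, we may take $u=\cU_s\varphi$. Then $Q_s=Q+O(h^3)$, so Lemma \ref{lem:belinfante} applies to $Q_s$.

Since $\sigma_0(\cU_s)=\pi_\pm$, a matrix symbol inside $\langle\cdot\rangle$ can be replaced, with an error $O(h)$, by its expectation value on $\cN$ in the polarization $m^{\otimes j}$ or $\bar m^{\otimes j}$. By \eqref{eq:spin}, this replaces $\sS$ by the \emph{parallel} bivector $\hat S=s\,e_1\wedge e_2$. On the other hand, $S=s\,\tilde e_1\wedge\tilde e_2$ on $\cN$, where $\tilde e_i=e_i-(\zeta\cdot e_i)p$. Hence
\begin{equation}\label{eq:jump}
\hat S=S+y\wedge p,\qquad y^\mu=\hat S^{\mu\nu}\zeta_\nu .
\end{equation}
As $p\cdot\zeta=1$, we have $p^\nu D_\mu\zeta_\nu=0$. It follows that
\[
\hat S^{\mu\nu}D_\mu(a\zeta_\nu)=\varpi a+La,\qquad La:=y\cdot Da-a\;y\cdot X\zeta .
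\]
Lemma \ref{lem:belinfante} and \eqref{eq:moyal} now become
\begin{equation}\label{eq:two}
\nu_s(a)=\langle a+hLa\rangle+O(h^2),\qquad\langle Xa+h\hat Ya\rangle=O(h^2),
\end{equation}
where $\hat Y=\frac12R_{\rho\sigma\mu\nu}p^\rho\hat S^{\mu\nu}\partial^\sigma$. The first claim follows from $L(p^2a)=p^2La$ and \eqref{eq:moyal}.

For the second claim, we compute on $\cN$. Since $\hat S$ is parallel, \eqref{eq:jump} gives
\[
Xy^\mu=S^{\mu\nu}X\zeta_\nu-p^\mu\,y\cdot X\zeta .
\]
Using also \eqref{eq:DD}, we find
\begin{align*}
X(y\cdot Da)&=S^{\mu\nu}(X\zeta_\nu)D_\mu a+LXa-R_{\rho\sigma\mu\nu}\,p^\rho y^\mu p^\nu\,\partial^\sigma a,\\
\hat Ya&=\tfrac12R_{\rho\sigma\mu\nu}\,p^\rho S^{\mu\nu}\partial^\sigma a+R_{\rho\sigma\mu\nu}\,p^\rho y^\mu p^\nu\,\partial^\sigma a .
\end{align*}
The sum of the right-hand sides is $LXa+Ya$. Therefore, by \eqref{eq:two},
\[
\nu_s(\cX_sa)=\big\langle Xa+h(LXa+Ya)\big\rangle+O(h^2)
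=\big\langle(X+h\hat Y)(a+h\,y\cdot Da)\big\rangle+O(h^2)=O(h^2).\qedhere
\]
\end{proof}

\subsection{Egorov theorem}

From now on, $t=-N\nabla\tau$ is the unit normal of the foliation, with lapse $N$. Then $Q_s$ is a tensor on each $\Sigma_\tau$, and $\omega$ is the length of the spatial covector on $\cN_\tau$.

\begin{definition}[Wigner distribution]
For $a\in C_c^\infty(\cN_\tau)$, put
\[
f^s_\tau(a)=\big(Q_s,\Op_\tau(\omega^{1-2j}a)\,Q_s\big)_{\Sigma_\tau}.
\]
\end{definition}

Up to a constant factor, this is the phase space density of photons or gravitons of helicity $s$. It is gauge invariant for $j=1$, and gauge invariant modulo $h^2$ for $j=2$. Let $\Phi^s_\tau\colon\cN_0\to\cN_\tau$ be the map obtained by following \eqref{eq:SH}. It is defined on any compact set, for bounded $\tau$ and small $h$.

\begin{theorem}[Egorov theorem]\label{thm:egorov}
For every wave of spin $j$, both helicities $s=\pm j$, and every $a\in C^\infty_c(\cN)$,
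\[
f^s_\tau(a)=f^s_0(a\circ\Phi^s_\tau)+O(h^2),
\]
uniformly for $\tau$ in bounded intervals.
\end{theorem}

\begin{proof}
\emph{Step 1: spacetime and spatial quantization.} In a chart and a local frame, acting on half-densities, the covariant quantization of a scalar symbol $b$ is the coordinate Weyl quantization of
\[
b-ihA_\mu\partial^\mu b+O(h^2),
\]
where $A$ is the connection form. Indeed, for nearby points at coordinate distance $r$, the geodesic midpoint and the Jacobian factors differ from their coordinate versions by $O(r^2)$. The connecting vector differs by $O(r^3)$. Each of these differences contributes $O(h^2)$ to the symbol.

Use coordinates $(\tau,x^i)$ and a symbol $b$ independent of $p_\tau$. Then only the spatial components $A_i$ occur. Between tensors orthogonal to $t$, they can be replaced by the connection form of $\Sigma_\tau$. The two volume densities differ by the factor $N$, and $N^{1/2}\star(b/N)\star N^{1/2}=b+O(h^2)$. Hence
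\[
\int(Q_s,\Op_\tau(b)Q_s)_{\Sigma_\tau}\,d\tau=(Q_s,\Op(b/N)Q_s)+O(h^2).
\]
By Theorem \ref{thm:kinetic}, $\nu_s$ depends modulo $h^2$ only on the restriction of its argument to $\cN$. Since $\varpi=0$, we obtain
\begin{equation}\label{eq:slices}
\nu_s(c\,\omega/N)=\int f^s_\tau(c)\,d\tau+O(h^2),\qquad c\in C_c^\infty(\cN).
\end{equation}

\emph{Step 2: the time-averaged statement.} Fix $\tau_1$. Solve $Xa^0=0$ and $Xa^1=-Ya^0$, with $a^0=a$ and $a^1=0$ on $\cN_{\tau_1}$. Then $c=a^0+ha^1$ satisfies $\cX_sc=O(h^2)$, so $c=a\circ\Phi^s_{\tau_1}+O(h^2)$ on $\cN_0$. Since $S^{\mu\nu}t_\mu=0$, we have $\cX_s\tau=\omega/N$. For $\chi\in C_c^\infty(\mathbb R)$, apply Theorem \ref{thm:kinetic} to $\chi(\tau)c$. By \eqref{eq:slices},
\begin{equation}\label{eq:weak}
\int\chi'(\tau)\,f^s_\tau(c)\,d\tau=O(h^2).
\end{equation}

\emph{Step 3: sharp times.} By \eqref{eq:reduce}, it suffices to consider $u=\cU_s\varphi$. By (S2),
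\[
f^s_\tau(c)=\big(\varphi_0,\Op_0(b^0_\tau+hb^1_\tau)\,\varphi_0\big)_{\Sigma_0}+O(h^2).
\]
Here the matrix symbols $b^0_\tau,b^1_\tau$ are smooth in $\tau$ and independent of $h$ and $\varphi_0$. Estimate \eqref{eq:weak} holds for all choices of $\varphi_0$. Testing it on coherent states with arbitrary center and polarization gives first $\int\chi'b^0_\tau\,d\tau=0$, and then $\int\chi'b^1_\tau\,d\tau=0$.

Since $\chi$ is arbitrary, both symbols are independent of $\tau$. Hence $f^s_{\tau_1}(c)=f^s_0(c)+O(h^2)$. The remainder is controlled by finitely many symbol seminorms, so it is locally uniform in $\tau_1$.
\end{proof}

\subsection{Energy centroids}

Choose canonical coordinates $z^A$ on $\cN_0\cong T^*\Sigma_0\setminus0$ near a point $z_0$. We call a wave a \emph{packet} of helicity $s$, center $z_0$ and covariance $\Theta$ if its wavefront set is the ray through $z_0$ and, for all test symbols $a$,
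\begin{equation}\label{eq:packet}
f^s_0(a)=a(z_0)+\tfrac h2\,\Theta^{AB}\partial_A\partial_Ba(z_0)+O(h^2).
\end{equation}

Packets exist for all $j$, $s$ and $z_0$, and for the covariance $\Theta$ of any Gaussian coherent state. To construct one, take $u=\cU_s\varphi$ with $\varphi_0=e\,\psi_h$. Here $\psi_h$ is the Gaussian centered at $z_0+hz_1$, and $e$ is a section of $E$ not annihilated by $\sigma_0(\cU_s)$ at $z_0$. By (S2),
\[
f_0^s(a)=\big(\psi_h,\Op_0(c_0a+h(Va+c_1a))\psi_h\big)+O(h^2),
\]
with real functions $c_0,c_1$, where $c_0(z_0)>0$, and a real vector field $V$. The third moments of $\psi_h$ about its center vanish. So this equals
\[
(c_0(z_0)+O(h))\big(a+h(z_1+v)^A\partial_Aa+\tfrac h2\Theta^{AB}\partial_A\partial_Ba\big)(z_0)+O(h^2),
\]
where $v$ is independent of $z_1$ and the prefactor is independent of $a$. Choosing $z_1=-v$ and normalizing gives \eqref{eq:packet}.

Let $x^i$ be coordinates on $\Sigma_\tau$ near the point where it meets the ray. With a cut-off near the ray understood, the \emph{energy centroid} is
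\[
\mathbf x^i_s(\tau)=\frac{f^s_\tau(\omega x^i)}{f^s_\tau(\omega)} .
\]
For $j=1$, this is the centroid of $|Q_s|^2$, the Maxwell energy density of the helicity $s$ field. For $j=2$, we take it as the definition. At leading order, the weight agrees with the usual averaged energy density of gravitational waves.

\begin{corollary}[Motion of the centroid]\label{cor:centroid}
Let $x^i_\tau(z)$ and $\omega_\tau(z)$ be the position and frequency on $\Sigma_\tau$ of the null geodesic through $z\in\cN_0$. A packet of helicity $s$, center $z_0$ and covariance $\Theta$ satisfies
\[
\mathbf x^i_s(\tau)=x^i\big(\Phi^s_\tau(z_0)\big)+h\,\Theta^{AB}\Big(\tfrac12\partial_A\partial_Bx^i_\tau+\partial_Ax^i_\tau\,\partial_B\log\omega_\tau\Big)(z_0)+O(h^2).
\]
In particular, two packets with the same center and covariance and with opposite helicities satisfy
\[
\mathbf x^i_s(\tau)-\mathbf x^i_{-s}(\tau)=x^i\big(\Phi^s_\tau(z_0)\big)-x^i\big(\Phi^{-s}_\tau(z_0)\big)+O(h^2).
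\]
Up to $O(h^2)$, this separation is twice as large for gravitational waves as for light.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:egorov} and \eqref{eq:packet} to $\omega x^i$ and to $\omega$, and expand the quotient. In the terms containing $\Theta$, the flow $\Phi^s_\tau$ can be replaced by the geodesic flow, with an error $O(h^2)$. These terms are therefore independent of $s$. The last statement holds because $Y$ is linear in $s$.
\end{proof}

\begin{remark}
The term containing $\Theta$ is the curved-space counterpart of the quadrupole corrections in \cite{COS}. It does not vanish in general, so \eqref{eq:SH} alone need not give the centroid of a single packet to order $h$. It does give the difference between the two helicities. If one uses the Bel--Robinson density $|Q_s|^2$ for $j=2$, the same proof applies with $\log\omega_\tau$ replaced by $3\log\omega_\tau$, and the separation is unchanged.
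\end{remark}

\section{Examples}\label{sec:examples}

The two examples in this section show that both effects are nonzero.

\begin{example}[Static spacetimes]
For static observers with acceleration $\mathbf a$, one has $\nabla_\mu t_\nu=-t_\mu\mathbf a_\nu$. Let $\mathbf n$ be the spatial direction of $p$. By \eqref{eq:SH}, these observers measure the velocity
\[
\mathbf n+\frac{hs}\omega\,\mathbf n\times\mathbf a .
\]
In the Schwarzschild exterior, the correction is perpendicular to the orbital plane and is nonzero on every nonradial ray. By Corollary \ref{cor:centroid}, for each small $\tau>0$ the centroids of packets with opposite helicities are separated by a distance of exact order $h$.
\end{example}

\begin{example}[Helicity reversal in the Kerr spacetime]\label{ex:kerr}
Consider a ray in the exterior of a Kerr black hole of mass $M_{\rm BH}$ that comes from infinity and returns to it. Let $\omega_\infty$ be its energy and $\mathcal K>0$ its Carter constant, normalized to be the squared angular momentum in the Schwarzschild case. We show that the integral \eqref{eq:flip} over the complete ray satisfies
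\begin{equation}\label{eq:kerr}
|\cA|=\frac{12\,M_{\rm BH}\,\omega_\infty}{\mathcal K^2}.
\end{equation}

Take a parallel spinor dyad $o,\iota$ with $p=o\bar o$, $\ell=\iota\bar\iota$ and $\bar m=\iota\bar o$. The Kerr metric has a Killing spinor $k_{AB}$ \cite{WP}. Denote its dyad components by $k_0=k_{00}$, $k_1=k_{01}$ and $k_2=k_{11}$, and normalize it by $k_1^2-k_0k_2=\rho^2$, where $\rho=r-ia\cos\theta$. Then
\[
\nabla_{AA'}k_{BC}=\epsilon_{AB}\xi_{CA'}+\epsilon_{AC}\xi_{BA'},\qquad
\Psi_{ABCD}=\pm\tfrac32M_{\rm BH}\,\rho^{-5}k_{(AB}k_{CD)},\qquad |k_0|^2=2\mathcal K .
\]
Here $\Psi$ is the Weyl spinor and $\xi$ is, up to a constant phase, the stationary Killing field.

Put $\xi_A=\xi_{AA'}\bar o^{A'}$, so that $|\xi_0|=\omega_\infty$. Killing's equation gives $\bar o^{A'}\bar o^{B'}\nabla_{AA'}\xi_{BB'}=\epsilon_{AB}\vartheta$ for a scalar $\vartheta$. Differentiating with the dyad held constant, we have
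\begin{align*}
\nabla_p(k_0,k_1,k_2,\xi_0,\xi_1)&=(0,\,\xi_0,\,2\xi_1,\,0,\,\vartheta),\\
\nabla_{\bar m}(k_0,k_1,k_2,\xi_0,\xi_1)&=(-2\xi_0,\,-\xi_1,\,0,\,-\vartheta,\,0).
\end{align*}
Up to a constant phase, the integrand of \eqref{eq:flip} is $\frac32M_{\rm BH}$ times
\begin{align*}
\nabla_{\bar m}\nabla_{\bar m}\big(k_2^2\rho^{-5}\big)
&=35\,k_2^2\rho^{-9}(\xi_0k_2-\xi_1k_1)^2-5\,k_2^2\rho^{-7}(\xi_1^2-\vartheta k_2)\\
&=\frac d{d\lambda}\bigg[5\,\xi_1k_2^3\rho^{-7}+35\,\frac{\xi_0}{k_0^4}\int_0^{k_1/\rho}(1-z^2)^3\,dz\bigg].
\end{align*}
The second equality is checked by differentiation, using $k_0k_2=k_1^2-\rho^2$.

The primed part of $\nabla\xi$ is a constant multiple of $M_{\rm BH}\,\bar\rho^{-3}\bar k_{A'B'}$, so $\vartheta=O(r^{-3})$. Hence $\xi_1$ is bounded and $k_2=O(r)$, and the first term in the bracket tends to zero at both ends. Moreover $(k_1/\rho)^2\to1$. Since $k_1$ is a nonconstant affine function of $\lambda$, the limits of $k_1/\rho$ at the two ends have opposite signs. Now $35\int_{-1}^1(1-z^2)^3dz=32$, so
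\[
|\cA|=\tfrac32M_{\rm BH}\cdot\frac{32\,\omega_\infty}{(2\mathcal K)^2},
\]
which is \eqref{eq:kerr}.

This gives an independent check of Theorem \ref{thm:helicity}. Separation of variables yields $12M_{\rm BH}\Omega/\operatorname{Re}\mathcal C$ for the ratio of the helicity-reversing to the helicity-preserving partial wave amplitude \cite{Do}. Here $\Omega$ is the frequency and $\mathcal C$ is the Teukolsky--Starobinsky constant. At high frequency, $\Omega=\omega_\infty/h$ and $\operatorname{Re}\mathcal C\sim(\mathcal K/h^2)^2$. The ratio is then asymptotic to $h^3|\cA|$, including the factor $12$.
\end{example}

\appendix
\section{Details on the linearized curvature identities}\label{app}

This appendix proves Lemma \ref{lem:identities}. The condition $\hat p\cdot u=0=\tr u$ gives $g^{\mu\alpha}\Gamma_{\mu\alpha\beta}=0$. Also $\Gamma_{[\mu\alpha\beta]}=0$, which is the same trace condition for the Hodge dual of $\Gamma$. Hence $g^{\mu\alpha}\Gamma^+_{\mu\alpha\beta}=0$. Commuting derivatives gives
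\[
\nabla^\mu\nabla_\beta u_{\alpha\mu}=\Lambda u_{\alpha\beta}-R_{\alpha\mu\beta\nu}u^{\mu\nu}.
\]
This is symmetric in $\alpha,\beta$, so $\nabla^\mu\Gamma_\mu=0$.

Let $R^+$ be the curvature of the bundle of self-dual two-forms. For an Einstein metric, $R^+$ is $C^+$ plus a constant multiple of $\Lambda$ times the identity. In particular, it is self-dual as a two-form. The Bianchi identities give
\begin{equation}\label{eq:nonlinear}
\nabla^\mu R^+_{\mu\nu}=0,\qquad\nabla^\alpha C^+_{\alpha\beta\gamma\delta}=0,\qquad\Box C^+=2\Lambda C^++C^+*C^+ ,
\end{equation}
the last being Penrose's wave equation \cite{Pe}. For a general metric, each of these statements holds up to a linear differential expression in $\mathrm{Ric}-\Lambda g$. They can therefore be linearized at any solution of \eqref{eq:field}.

Under the identification of Section \ref{sec:prelim}, the splitting into self-dual and anti-self-dual forms is independent of $\epsilon$. The variation of the connection acts on self-dual objects only through $\Gamma^+$. The variation of $R^+$ is $d^\nabla\Gamma^+$, and the identification itself contributes terms that are algebraic in $u$. This gives \eqref{eq:I1}. Linearizing the second equation of \eqref{eq:nonlinear} gives \eqref{eq:I2}.

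For the other two equations, let
\[
\gamma_{\sigma\mu\nu}=\tfrac12(\nabla_\mu u_{\nu\sigma}+\nabla_\nu u_{\mu\sigma}-\nabla_\sigma u_{\mu\nu})
\]
be the variation of the Christoffel symbols. Transversality gives $g^{\mu\nu}\gamma_{\sigma\mu\nu}=0$. Linearizing the first equation of \eqref{eq:nonlinear}, with $\mu,\nu$ treated as coordinate indices, yields
\[
\nabla^\mu(d^\nabla\Gamma^+)_{\mu\nu}+[\Gamma^{+\mu},R^+_{\mu\nu}]-u^{\mu\rho}\nabla_\rho R^+_{\mu\nu}-R^{+\rho\sigma}\gamma_{\sigma\rho\nu}=0 .
\]
Since $\nabla^\mu\Gamma^+_\mu=0$, the first term is $\Box\Gamma^+_\nu+R*\Gamma^+$. The third term has the form $\nabla C*u$. The last term equals $R^{+\rho\sigma}\Gamma_{\nu\rho\sigma}$, which involves only $\Gamma^+$ because $R^+$ is self-dual. This proves \eqref{eq:I3}.

Finally, on the bundle of self-dual Weyl tensors, the variation of $\Box$ is
\[
-u^{\mu\nu}\nabla_\mu\nabla_\nu-g^{\mu\nu}\gamma^\sigma{}_{\mu\nu}\nabla_\sigma+2\Gamma^{+\mu}\nabla_\mu+(\nabla^\mu\Gamma^+_\mu).
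\]
The second and fourth terms vanish. Linearizing the third equation of \eqref{eq:nonlinear} therefore gives \eqref{eq:I4}. \qed

\end{document}
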